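\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ch}{\mathbf C}
\newcommand{\Qco}{\mathfrak{Qcoh}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title{A direct construction of the $\otimes$-pure injective model structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a Grothendieck category with a closed symmetric monoidal structure. We give a short proof of the theorem of Estrada, Gillespie and Odaba\c{s}{\i} that the $\otimes$-pure derived category of $\C$ comes from a cofibrantly generated injective model structure on unbounded complexes. Both generating sets are obtained from one elementary lemma. The proof needs no $\lambda$-purity, deconstructibility or cotorsion pairs.
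\end{abstract}

\maketitle

\section{Introduction}

Following Fox \cite{Fox}, a monomorphism in a monoidal category is called $\otimes$-pure if it stays monic after tensoring with any object. For quasi-coherent sheaves on a quasi-separated scheme this amounts to purity on every stalk. In \cite{EGO} Estrada, Gillespie and Odaba\c{s}{\i} built the derived category that belongs to this notion. To state their result, write $\Ch(\C)_\otimes$ for the category $\Ch(\C)$ of unbounded complexes, equipped with the degreewise $\otimes$-pure exact sequences. Call a complex $E$ \emph{$\otimes$-acyclic} if $E\otimes S$ is exact for every $S\in\C$.

\medskip\par\noindent
{\bf Theorem A} (\cite{EGO}){\bf:} For every closed symmetric monoidal Grothendieck category $\C$, the category $\Ch(\C)$ has a cofibrantly generated model structure with the following properties.
\begin{enumerate}
\item All complexes are cofibrant, and the trivial ones are the $\otimes$-acyclic complexes.
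\item It is exact with respect to $\Ch(\C)_\otimes$. That is, the (trivial) cofibrations are the degreewise $\otimes$-pure monomorphisms with (trivially) cofibrant cokernel, and the (trivial) fibrations are the degreewise $\otimes$-pure epimorphisms with (trivially) fibrant kernel.
\item A complex $K$ is fibrant if and only if each $K_n$ is $\otimes$-pure injective and every chain map from a $\otimes$-acyclic complex to $K$ is null homotopic.
\item The trivially fibrant complexes, the injective objects of $\Ch(\C)_\otimes$, and the contractible complexes of $\otimes$-pure injectives are the same class.
\end{enumerate}

\medskip\par\noindent
The homotopy category is by definition the $\otimes$-pure derived category of $\C$. The geometric case reads as follows.

\medskip\par\noindent
{\bf Corollary} (\cite{EGO}){\bf:} If $X$ is a quasi-separated scheme, then $\Ch(\Qco(X))$ has an injective model structure which is exact for the degreewise stalkwise-pure sequences.

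\medskip

The proof in \cite{EGO} starts from two theorems on $\lambda$-pure subobjects \cite[2.30 and 2.33]{AR}. These show that the pure exact category is of Grothendieck type and that the $\otimes$-acyclic complexes are deconstructible. Results of \v{S}\v{t}ov\'{\i}\v{c}ek \cite{Sto} then give two complete cotorsion pairs, and Hovey's correspondence \cite{Hov3} gives the model structure. The simplest proof we know in the literature is a later one by the same authors \cite[Section 3]{EGO2}, which also covers other classes of trivial objects. It uses the same two theorems on $\lambda$-purity, the completeness theorem of Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek for efficient exact categories \cite{SS}, and Hovey's correspondence.

Our proof uses none of these results. Beyond elementary homological algebra, it quotes only the local presentability of Grothendieck categories and the small object argument, on which the earlier proofs also rest. We first note that a single object $T$ detects both purity and $\otimes$-acyclicity. We then attach to each chain map $u$ the complex
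$$\Phi(u)=\Ker(u\otimes T)\ \oplus\ \Coker(u\otimes T)\ \oplus\ H(\Coker(u\otimes T)).$$
A count of subobjects (Lemma~\ref{bound}) approximates $u$ by a map $s$, taken from a fixed set, with $\Phi(s)\to\Phi(u)$ monic. If $u$ is a cofibration, the first summand makes $s$ a cofibration. The second shows that attaching $s$ to the domain of $u$ again gives a pure subcomplex. The third makes $s$ trivial when $u$ is. So one argument gives the generating cofibrations and the generating trivial cofibrations, and the rest is a direct verification.

The pattern of a countable iteration followed by Zorn's lemma is Bousfield's \cite{Bou}. We follow the outline of Hovey's version of it for the ordinary injective model structure \cite[Section 2]{Hov2}, including his treatment of trivial fibrations. A sum of pure subobjects need not be pure, so that argument does not apply as it stands; this is the reason for the second summand of $\Phi$. An iteration similar to ours appears in \cite[Theorem 7.4.1]{Kra}, and bounding a construction by a number of subobjects goes back to \cite[1.10]{Gro}. Tensoring only with $\lambda$-presentable objects is also the basis of \cite{HO}. Finally, once $T$ is available, the existence of generating sets could be deduced from the ordinary injective model structure and a much deeper theorem of Makkai and Rosick\'y \cite[Remark 3.8]{MR}, which is applied to categorical purity in \cite{LPRV}. We use neither.

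\section{Purity}

This section states the two results that we quote and proves what we need about $\otimes$-purity.

\subsection{Locally presentable categories}
Let $\kappa$ be a regular cardinal. An object $P$ is \emph{$\kappa$-presentable} if $\operatorname{Hom}(P,-)$ preserves $\kappa$-directed colimits. For a class $\cL$ of morphisms, $\cL^\square$ denotes the class of morphisms with the right lifting property with respect to $\cL$.

\begin{proposition}[{\cite[Proposition 3.10]{Beke}, \cite[Chapter 1]{AR}}]\label{lp}
A Grothendieck category is locally presentable. In particular, each object is $\kappa$-presentable for some $\kappa$; for each $\kappa$ the $\kappa$-presentable objects form a set up to isomorphism; and for all sufficiently large regular $\kappa$, every object is a $\kappa$-directed colimit of $\kappa$-presentable objects.
\end{proposition}

\begin{proposition}[{Small object argument, \cite[Theorem 2.1.14]{Hov1}}]\label{soa}
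Let $I$ be a set of morphisms in a locally presentable category. Every morphism factors functorially as a transfinite composite of pushouts of members of $I$, followed by a member of $I^\square$.
\end{proposition}

\subsection{Purity for chain complexes}
From now on $\C$ is a closed symmetric monoidal Grothendieck category, so $\otimes$ preserves colimits in each variable. The category $\Ch(\C)$ and its category of arrows are again Grothendieck categories.

\begin{definition}
A chain map $u$ is a \emph{pure monomorphism} if $u\otimes S$ is monic for all $S\in\C$. It is a \emph{weak equivalence} if $u\otimes S$ is a quasi-isomorphism for all $S\in\C$. We denote these two classes by $\M$ and $\W$.
\end{definition}

Thus $\M$ is the class of degreewise $\otimes$-pure monomorphisms. A short exact sequence, and its epimorphism, are called \emph{pure} if its monomorphism is pure. An object of $\C$ is \emph{$\otimes$-pure injective} if maps into it extend along all $\otimes$-pure monomorphisms of $\C$.

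Clearly $\M$ contains the degreewise split monomorphisms, and $vu\in\M$ implies $u\in\M$. The class $\W$ contains the chain homotopy equivalences, is closed under retracts, and has the two-out-of-three property. By the long exact homology sequence,
\begin{equation}\tag{$*$}\label{les}
\parbox{0.85\textwidth}{a pure monomorphism (resp.\ pure epimorphism) lies in $\W$ if and only if its cokernel (resp.\ kernel) is $\otimes$-acyclic.}
\end{equation}

\begin{lemma}\label{test}
There is an object $T\in\C$ such that $u\in\M$ if and only if $u\otimes T$ is monic, and $u\in\W$ if and only if $u\otimes T$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By Proposition~\ref{lp}, all objects of $\C$ are directed colimits of members of one set. Let $T$ be the direct sum of that set. Then each $u\otimes S$ is a directed colimit of direct summands of $u\otimes T$. Monomorphisms and quasi-isomorphisms are closed under both operations.
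\end{proof}

\begin{lemma}\label{closure}
\begin{enumerate}
\item The classes $\M$ and $\M\cap\W$ are closed under retracts, pushouts, directed colimits of arrows, and transfinite composites.
\item Consider a commutative diagram with exact rows, the lower one pure:
$$\begin{CD}
0@>>>K@>>>P'@>>>Q'@>>>0\\
@. @| @VVgV @VV\bar gV @.\\
0@>>>K@>>>P@>>>Q@>>>0.
\end{CD}$$
If $\bar g\in\M$, then $g\in\M$ and $\Coker g\cong\Coker\bar g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Monomorphisms, and monomorphisms with exact cokernel, have these closure properties in $\Ch(\C)$, and each $-\otimes S$ preserves colimits.

(2) After tensoring with $S$, the upper row is right exact and the lower row is short exact. The snake lemma shows that $g\otimes S$ and $\bar g\otimes S$ have isomorphic kernels and isomorphic cokernels.
\end{proof}

\section{The $\otimes$-pure injective model structure}

We now prove Theorem A and the Corollary.

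\subsection{Generating sets}

\begin{lemma}\label{bound}
Let $\Phi:\A\to\mathcal B$ be a functor between Grothendieck categories that preserves directed colimits, and let $P_0\in\A$. There is a set $\cS$ of objects of $\A$ such that every morphism $P_0\to X$ factors as $P_0\to P\to X$ with $P\in\cS$ and $\Phi(P)\to\Phi(X)$ monic.
\end{lemma}

\begin{proof}
Choose a regular cardinal $\kappa_0$, sufficiently large in the sense of Proposition~\ref{lp}, such that $P_0$ is $\kappa_0$-presentable. Recursively choose a regular $\kappa_{n+1}\geq\kappa_n$ such that $\Phi(Q)$ has fewer than $\kappa_{n+1}$ subobjects for every $\kappa_n$-presentable $Q$. Let $\cS$ be a set of representatives for the colimits of all sequences $P_0\to P_1\to\cdots$ in which each $P_n$ is $\kappa_n$-presentable.

Given $f_0:P_0\to X$, we build such a sequence together with compatible maps $f_n:P_n\to X$. Suppose that $f_n$ is constructed, and put $N_n=\Ker\Phi(f_n)$. Write $X$ as a $\kappa_{n+1}$-directed colimit of $\kappa_{n+1}$-presentable objects $X_i$. Then $f_n$ factors through some $X_{i_0}$, which gives compatible maps $g_i:P_n\to X_i$ for $i\geq i_0$. Directed colimits are exact and are preserved by $\Phi$, so
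$$N_n=\bigcup_{i\geq i_0}\Ker\Phi(g_i)\ \subseteq\ \Phi(P_n).$$
Fewer than $\kappa_{n+1}$ distinct subobjects occur in this increasing union. Pick one index for each of them, and let $j$ be an upper bound of the chosen indices. Then $N_n=\Ker\Phi(g_j)$. Put $P_{n+1}=X_j$, with transition map $g_j$, and let $f_{n+1}$ be the colimit map. The induced map $N_n\to N_{n+1}$ is zero.

Now $P=\varinjlim P_n$ belongs to $\cS$ up to isomorphism, and the kernel of $\Phi(P)\to\Phi(X)$ is $\varinjlim N_n=0$.
\end{proof}

\begin{proposition}\label{gen}
There are sets $I\subseteq\M$ and $J\subseteq\M\cap\W$ with $I^\square=\M^\square$ and $J^\square=(\M\cap\W)^\square$.
\end{proposition}

\begin{proof}
Let $\A$ be the category of arrows of $\Ch(\C)$, and let $T$ be as in Lemma~\ref{test}. Define $\Phi:\A\to\Ch(\C)$ by
$$\Phi(u)=\Ker(u\otimes T)\oplus\Coker(u\otimes T)\oplus H(\Coker(u\otimes T)),$$
where homology is regarded as a complex with zero differential. This functor preserves directed colimits. Let $G$ be a generator of $\Ch(\C)$, and let $\cS$ be the set of arrows given by Lemma~\ref{bound} for $P_0=(0\to G)$. Let $\cL$ be either $\M$ or $\M\cap\W$. It suffices to show that every $p:X\to Y$ in $(\cS\cap\cL)^\square$ lies in $\cL^\square$.

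So take an inclusion $A_0\subseteq B$ in $\cL$, and maps $a:A_0\to X$ and $b:B\to Y$ with $pa=b|_{A_0}$. Consider the pairs $(A,h)$ such that $A_0\subseteq A\subseteq B$, the inclusion $u:A\to B$ is in $\cL$, and $h:A\to X$ extends $a$ and satisfies $ph=bu$. Order them by extension. Since $\cL$ is closed under directed colimits, Zorn's lemma gives a maximal pair $(A,h)$. We claim that $A=B$, so that $h$ is the required lift.

If not, choose a map $G\to B$ whose image is not contained in $A$. It is a morphism $(0\to G)\to u$ in $\A$. So it factors through a morphism $s\to u$, that is, a commutative square
$$\begin{CD}
U@>s>>V\\
@VVV @VVV\\
A@>u>>B,
\end{CD}$$
with $s\in\cS$ and $\Phi(s)\to\Phi(u)$ monic. By Lemma~\ref{test}, the three summands give the following.
\begin{enumerate}
\item[(a)] $\Ker(s\otimes T)$ embeds in $\Ker(u\otimes T)=0$, so $s\in\M$.
\item[(b)] $(V/U)\otimes T\to(B/A)\otimes T$ is monic, so $V/U\to B/A$ is in $\M$.
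\item[(c)] If $u\in\W$, then $H(\Coker(s\otimes T))$ embeds in $H(\Coker(u\otimes T))=0$, so $s\in\W$.
\end{enumerate}
By (a) and (c), $s\in\cS\cap\cL$. Its pushout $A\to A'=A\amalg_UV$ is therefore in $\cL$, and has cokernel $V/U$. By (b) and Lemma~\ref{closure}(2) with $K=A$, the induced map $A'\to B$ is in $\M$. If $\cL=\M\cap\W$, it is also in $\W$, by two-out-of-three. In either case $A'$ is a subcomplex of $B$ whose inclusion lies in $\cL$. It contains the image of $G$, so it is strictly larger than $A$. Finally, $p$ has the lifting property with respect to $s$, hence with respect to $A\to A'$. So $h$ extends to a map $h':A'\to X$ with $ph'=b|_{A'}$, contradicting maximality.
\end{proof}

\subsection{The model category axioms}
We write $CK$ for the mapping cone of the identity of a complex $K$. It is contractible, and there is a degreewise split exact sequence $0\to K\to CK\to\Sigma K\to0$.

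\begin{proposition}\label{model}
There is a cofibrantly generated model structure on $\Ch(\C)$ with cofibrations $\M$, weak equivalences $\W$ and fibrations $(\M\cap\W)^\square$.
\end{proposition}

\begin{proof}
The category is bicomplete, and the retract and two-out-of-three axioms hold. By Propositions~\ref{soa} and~\ref{gen} and Lemma~\ref{closure}(1), every map factors functorially as a map in $\cL$ followed by a map in $\cL^\square$, both for $\cL=\M$ and for $\cL=\M\cap\W$. The lifting and factorization axioms, and generation by $I$ and $J$, will therefore follow once we show that $\M^\square$ is the class of fibrations that lie in $\W$.

Let $p:X\to Y$ be in $\M^\square$, with kernel $K$. Certainly $p$ is a fibration. Lifting against $0\to Y$ gives a section of $p$. The pullback $K\to0$ of $p$ is also in $\M^\square$, so $K$ is a retract of $CK$ and is contractible. Hence $p$ is a chain homotopy equivalence, and $p\in\W$.

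Conversely, let $p$ be a fibration in $\W$, and write $p=qi$ with $i\in\M$ and $q\in\M^\square\subseteq\W$. Then $i\in\M\cap\W$. Lifting $p$ against $i$ exhibits $p$ as a retract of $q$, so $p\in\M^\square$.
\end{proof}

Part (1) of Theorem A is immediate from the definitions of $\M$ and $\W$.

\subsection{Fibrations and fibrant complexes}
In view of \eqref{les}, the next proposition gives part (2).

\begin{proposition}
A chain map $p:X\to Y$ is a fibration if and only if it is a pure epimorphism whose kernel $K$ is fibrant.
\end{proposition}

\begin{proof}
Let $p$ be a fibration. Then so is its pullback $K\to0$. Since $0\to C\Sigma^{-1}Y$ is a trivial cofibration, the degreewise split epimorphism $C\Sigma^{-1}Y\to Y$ factors through $p$. So $p$ is a degreewise split epimorphism, and in particular a pure one.

For the converse, let $u:A\to B$ be a trivial cofibration, and let $a:A\to X$ and $b:B\to Y$ satisfy $pa=bu$. Put $P=X\times_YB$, with projections $\pi_X$ and $\pi_B$. The exact sequence $0\to K\to P\to B\to0$ is pure, because the composite $K\to P\to X$ is in $\M$. The inclusion of $K$ and the map $(a,u):A\to P$ define $g:K\oplus A\to P$. By Lemma~\ref{closure}(2) with $\bar g=u$, and by \eqref{les}, $g$ is a trivial cofibration. As $K$ is fibrant, the projection $K\oplus A\to K$ extends along $g$ to a map $r:P\to K\subseteq X$. Now $\pi_X-r$ vanishes on $K$, so it equals $\ell\pi_B$ for some $\ell:B\to X$. Composing with $(a,u)$ gives $\ell u=a$. Composing with $p$ gives $p\ell\pi_B=b\pi_B$, so $p\ell=b$.
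\end{proof}

\begin{proposition}
The fibrant and the trivially fibrant complexes are as described in parts (3) and (4) of Theorem A.
\end{proposition}

\begin{proof}
Let $K$ be fibrant. For $M\in\C$, let $D^nM$ be the complex $M\xrightarrow{1}M$ in degrees $n$ and $n-1$. Chain maps $D^nM\to K$ correspond to maps $M\to K_n$, and $D^n$ takes $\otimes$-pure monomorphisms to trivial cofibrations. Hence $K_n$ is $\otimes$-pure injective. If $E$ is $\otimes$-acyclic, then $E\to CE$ is a trivial cofibration. So every map $E\to K$ factors through $CE$ and is null homotopic.

Conversely, let $K$ have these two properties. Choose a trivial cofibration $K\to K'$ with $K'$ fibrant, and let $q:K'\to E$ be its cokernel, so that $E$ is $\otimes$-acyclic. As each $K_n$ is $\otimes$-pure injective, there is a retraction $r:K'\to K$ of graded objects. The map $dr-rd$ vanishes on $K$, so it equals $\varphi q$ for a map $\varphi:E\to K$ of degree $-1$ with $d\varphi=-\varphi d$. Thus $\varphi$ is a chain map $\Sigma^{-1}E\to K$. It is null homotopic by hypothesis, which means that $\varphi=dh-hd$ for some graded map $h:E\to K$ of degree $0$. Then $r-hq$ is a chain map and a retraction. So $K$ is a retract of $K'$, and is fibrant. This proves (3).

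A complex $K$ is trivially fibrant exactly when $K\to0$ is in $\M^\square$, that is, when $K$ is injective in $\Ch(\C)_\otimes$. If $K$ is fibrant and $\otimes$-acyclic, then by (3) its components are $\otimes$-pure injective and its identity map is null homotopic. Conversely, a contractible complex of $\otimes$-pure injectives is $\otimes$-acyclic, and is fibrant by (3). This proves (4).
\end{proof}

The proof of {\bf Theorem A} is complete.

\subsection{Quasi-coherent sheaves}
The comparison of the two purities below is the argument of \cite{EEO,EGO}.

\begin{proof}[Proof of the Corollary]
The category $\Qco(X)$ is Grothendieck \cite[Tag 077P]{Stacks}. Its tensor product preserves colimits in each variable, and so is closed. By Theorem A it is enough to identify $\otimes$-purity with stalkwise purity. Tensor products and monomorphisms can be checked on stalks, so this follows if every $\mathcal O_{X,x}$-module $M$ is the stalk at $x$ of a quasi-coherent sheaf. Let $j:U\to X$ be an affine open neighbourhood of $x$, and regard $M$ as an $\mathcal O_X(U)$-module. The morphism $j$ is separated, and it is quasi-compact because $X$ is quasi-separated. Hence $j_*\widetilde M$ is quasi-coherent, and its stalk at $x$ is $M$.
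\end{proof}

\end{document}
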